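\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\Leaf}{Leaf}
\DeclareMathOperator{\Slope}{Slope}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\pt}{\mathrm{pt}}

\title{An elementary proof of the restriction formula for the stable basis of the Springer resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce Su's restriction formulas for the stable basis of the Springer resolution directly from the axioms of the basis, by counting linear factors of a polynomial. The same count gives a restriction formula for cotangent bundles of partial flag varieties.
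\end{abstract}

\maketitle

\section{Introduction}

The stable basis of Maulik and Okounkov \cite{MO} is characterized by three axioms. For the Springer resolution, Su \cite{Su} computed its restrictions to all torus fixed points, extending Billey's formula for Schubert classes \cite{Billey}. The purpose of this paper is to prove his formulas by a short divisibility argument.

We keep the notation of \cite{Su}. Thus $A\subset B\subset G$ are a maximal torus and a Borel subgroup of a complex semisimple group, $W$ is the Weyl group, $R^+$ is the set of roots of $B$, and $\cB=G/B$. The torus $T=A\times\mathbb{C}^*$ acts on $T^*\cB$, the second factor scaling the fibers with nonzero weight $-\hbar$. The classes $\stab_\pm(w)\in H_T^*(T^*\cB)$ are recalled in Section \ref{sec:stable}, and $|_y$ stands for restriction to the fixed point $yB$. In a word $\sigma_1\cdots\sigma_l$, the letter $\sigma_i$ is the reflection in a simple root $\alpha_i$. The two formulas are Theorems 1.1 and 1.2 of \cite{Su}.

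\begin{thm}\label{thm:minus}
Let $w,y\in W$ and let $\sigma_1\cdots\sigma_l$ be a reduced word for $y$. Put $\beta_i=\sigma_1\cdots\sigma_{i-1}\alpha_i$ and $R(y)=\{\beta_1,\dots,\beta_l\}$. Then
\[
\stab_-(w)|_y=(-1)^{l}\prod_{\alpha\in R^+\setminus R(y)}(\alpha-\hbar)
\sum_{\substack{1\leq i_1<\dots<i_k\leq l\\ w=\sigma_{i_1}\cdots\sigma_{i_k}}}
\hbar^{l-k}\prod_{j=1}^k\beta_{i_j}.
\]
\end{thm}

\begin{thm}\label{thm:plus}
With the same notation, and with the convention $i_0=0$, $i_{k+1}=l+1$,
\[
\stab_+(y)|_w=\sum_{\substack{1\leq i_1<\dots<i_k\leq l\\ w=\sigma_{i_1}\cdots\sigma_{i_k}}}
(-1)^l\prod_{j=1}^k\frac{\sigma_{i_1}\cdots\sigma_{i_j}\alpha_{i_j}-\hbar}{\sigma_{i_1}\cdots\sigma_{i_j}\alpha_{i_j}}
\cdot\frac{\hbar^{l-k}}{\prod\limits_{j=0}^k\ \prod\limits_{i_j<r<i_{j+1}}\sigma_{i_1}\cdots\sigma_{i_j}\alpha_r}
\prod_{\alpha\in R^+}\alpha.
\]
\end{thm}

Both formulas come from iterating a three-term relation, and the difficulty lies in proving that relation. In \cite{Su} it is obtained by computing a Lagrangian correspondence in two bases: in the fixed point basis by localization, and in the stable basis by a properness argument and the duality of opposite chambers \cite[Theorem 4.4.1]{MO}. The formulas are then shown to be independent of the reduced word, case by case in rank two. The survey \cite{SZ} presents Theorem \ref{thm:minus} as a direct corollary of the action of the correspondence, and the K-theoretic version \cite{SZZ} also rests on such an action. Another route identifies the stable basis with the Chern--Schwartz--MacPherson classes of Schubert cells \cite{RV,AMSS}, and uses the recursions which the functoriality of those classes provides \cite{AM,MNS}.

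Here the relation is proved by observing that a first nonzero error term would be a polynomial of degree $\dim\cB$ with $\dim\cB+1$ distinct linear factors. The argument treats all types and all chambers at once. Beyond the definition of the stable basis, its only topological input is homotopy invariance. It needs no correspondences, pushforwards, localization theorem, duality, characteristic classes of singular varieties, or braid relations.

The tools are borrowed, although we reprove them. Condition (A) below is the easy half of the description of equivariant cohomology in \cite{GKM}. Condition (B) and Lemma \ref{lem:vanish} are the local form of the support axiom and of the uniqueness argument of \cite{MO}. This form is due to Rim\'anyi, Tarasov and Varchenko \cite[Section 3]{RTV} in type $A$, and it appears for general $G$ in \cite[Section 8]{RV}. Knutson and Tao \cite{KT} identify divided differences of Schubert classes through a uniqueness statement, and Rim\'anyi and Weber \cite{RW} combine axioms of this kind with recursions for elliptic classes. The relation itself is Su's, and so is the generating function in Section \ref{sec:minus}, which follows \cite{Billey}. Our contribution is the direct passage from the axioms to the relation, in Proposition \ref{prop:relation}.

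Section \ref{sec:stable} contains the definitions and Section \ref{sec:formula} the whole proof of the two theorems. Section \ref{sec:app} applies the same method to $T^*(G/P)$.

\section{Stable basis}\label{sec:stable}

We use rational coefficients. Then $H=H_T^*(\pt)$ is a polynomial ring, which we grade so that the weights of $T$ are linear forms. Let $n=\dim\cB=|R^+|$, and let $\sigma_\gamma$ be the reflection in a root $\gamma$. We will use two standard facts \cite[Sections 1.4 and 1.7]{Hum}: for a simple root $\alpha$, the reflection $\sigma_\alpha$ permutes $R^+\setminus\{\alpha\}$; and the roots $\beta_i$ of a reduced word are positive and distinct.

\subsection{Fixed points and leaves}
The $A$-fixed points of $T^*\cB$ are the points $yB$, $y\in W$, of the zero section. As $\gamma$ runs over $yR^+$, the weights of $T_{yB}\cB$ are the $-\gamma$, and those of the fiber $T^*_{yB}\cB$ are the $\gamma-\hbar$. Set
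\[
\epsilon_y=\prod_{\gamma\in yR^+}\gamma .
\]
By the first fact above, $\epsilon_{y\sigma_\alpha}=-\epsilon_y$ for every simple root $\alpha$.

Fix a Weyl chamber $\fC$ and a cocharacter $\xi$ of $A$ in its interior. The chambers $+$ and $-$ are those on which the roots in $R^+$ are positive and negative, respectively. Put
\[
\Leaf_\fC(y)=\{x\in T^*\cB\mid \lim_{z\to0}\xi(z)\cdot x=yB\},\qquad
\Slope_\fC(w)=\bigcup_{y\preceq w}\Leaf_\fC(y),
\]
where $y\preceq w$ means that $yB$ lies in the closure of $\Leaf_\fC(w)$. For example, $\Leaf_+(y)$ is the conormal bundle of $ByB/B$. In particular $\Slope_+(1)$ is the single fiber $T^*_{B}\cB$.

\subsection{The axioms}
Let $e(N_{w,-})$ be the product of the $n$ weights of $T_{wB}(T^*\cB)$ which are negative on $\xi$. The following theorem defines the stable basis; see also \cite[Theorem 2.1]{Su}.

\begin{thm}[{\cite[Theorem 3.3.4]{MO}}]\label{thm:axioms}
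For each $w\in W$ there is exactly one class $\stab_\fC(w)\in H_T^*(T^*\cB)$ such that:
\begin{enumerate}
\item it vanishes on the complement of $\Slope_\fC(w)$;
\item $\stab_\fC(w)|_w=\pm e(N_{w,-})$, the sign being such that this equals $\epsilon_w$ at $\hbar=0$;
\item $\hbar$ divides $\stab_\fC(w)|_y$ whenever $y\prec w$.
\end{enumerate}
\end{thm}

We abbreviate $f_w(y)=\stab_\fC(w)|_y$. The component of $\stab_\fC(w)$ in $H^{2n}_T$ satisfies the axioms too, so by uniqueness each $f_w(y)$ is homogeneous of degree $n$. Since $f_w(y)=0$ unless $y\preceq w$, the axioms also give
\begin{equation}\label{eq:modh}
f_w(y)\equiv\delta_{w,y}\,\epsilon_y\pmod{\hbar}.
\end{equation}

\section{Restriction formula for $T^*\cB$}\label{sec:formula}

\subsection{A three-term relation}
Call a function $f\colon W\to H$ \emph{admissible} if its values are homogeneous of degree $n$ and, for all $y\in W$,
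\begin{enumerate}
\item[(A)] $f(y)\equiv f(\sigma_\gamma y)\pmod{\gamma}$ for every root $\gamma$;
\item[(B)] $\gamma-\hbar$ divides $f(y)$ for every $\gamma\in yR^+$ with $\langle\gamma,\xi\rangle<0$.
\end{enumerate}

\begin{lem}\label{lem:adm}
Each $f_w$ is admissible.
\end{lem}

\begin{proof}
Let $\chi$ be a nonzero weight of $T$ and $K$ the identity component of its kernel, so that $H_K^*(\pt)=H/(\chi)$. Suppose that $K$ fixes every point of a connected subvariety $Z\subset T^*\cB$. A path in $Z$ is a $K$-equivariant homotopy between its endpoints. Hence $\stab_\fC(w)$ has the same restriction in $H/(\chi)$ at all points of $Z$.

For (A), take $\chi=\gamma$, and let $Z$ be the orbit of $yB$ under the group generated by the root subgroups of $\pm\gamma$. This group commutes with $K$, so $K$ fixes $Z$ pointwise, and $Z$ contains $\sigma_\gamma yB$.

For (B), take $\chi=\gamma-\hbar$, and let $Z$ be the line of weight $\chi$ in $T^*_{yB}\cB$. If $x\in Z$ is nonzero, then $\xi(z)\cdot x=z^{\langle\gamma,\xi\rangle}x$ has no limit as $z\to0$. So $x$ lies in no leaf, and the restriction at $x$ is zero by axiom (1). Therefore $f_w(y)\equiv0\pmod\chi$.
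\end{proof}

\begin{lem}\label{lem:vanish}
An admissible function whose values are all divisible by $\hbar$ is zero.
\end{lem}

\begin{proof}
Suppose that $f$ is a counterexample. Let $\rho$ be half the sum of the positive roots, and choose $y$ with $f(y)\neq0$ and $\langle y\rho,\xi\rangle$ minimal. Let $\gamma\in yR^+$. If $\langle\gamma,\xi\rangle<0$, then $\gamma-\hbar$ divides $f(y)$ by (B). If $\langle\gamma,\xi\rangle>0$, then, as $\langle y\rho,\gamma^\vee\rangle>0$,
\[
\langle\sigma_\gamma y\rho,\xi\rangle=\langle y\rho,\xi\rangle-\langle y\rho,\gamma^\vee\rangle\langle\gamma,\xi\rangle<\langle y\rho,\xi\rangle .
\]
So $f(\sigma_\gamma y)=0$, and $\gamma$ divides $f(y)$ by (A). Counting $\hbar$, we have found $n+1$ pairwise nonproportional linear factors of a nonzero polynomial of degree $n$, which is absurd.
\end{proof}

\begin{prop}\label{prop:relation}
Let $\alpha$ be a simple root and $\sigma=\sigma_\alpha$. For every chamber and all $w,y\in W$,
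\begin{equation}\label{eq:relation}
y\alpha\cdot f_{w\sigma}(y)+\hbar\, f_w(y)+(y\alpha-\hbar)\,f_w(y\sigma)=0.
\end{equation}
\end{prop}

\begin{proof}
Fix $w$. The left side equals $y\alpha\cdot g(y)$, where
\[
g(y)=f_{w\sigma}(y)+f_w(y\sigma)+\hbar\,q(y),\qquad q(y)=\frac{f_w(y)-f_w(y\sigma)}{y\alpha}.
\]
Since $y\sigma=\sigma_{y\alpha}y$, condition (A) for $f_w$ shows that $q(y)$ is a polynomial. Thus $g(y)\in H$ is homogeneous of degree $n$. We check the remaining hypotheses of Lemma \ref{lem:vanish}.

\emph{Condition} (A). It holds for the first two terms of $g$, so consider $q$, and put $y'=\sigma_\gamma y$. If $\gamma=\pm y\alpha$, then $y'=y\sigma$ and $q(y')=q(y)$. Otherwise $y\alpha$ is prime to $\gamma$, and $y'\alpha\equiv y\alpha\pmod\gamma$ gives
\[
y\alpha\cdot\bigl(q(y)-q(y')\bigr)\equiv\bigl(f_w(y)-f_w(y')\bigr)-\bigl(f_w(y\sigma)-f_w(y'\sigma)\bigr)\equiv0\pmod\gamma .
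\]

\emph{Condition} (B). Let $\gamma\in yR^+$ with $\langle\gamma,\xi\rangle<0$. By (B) for $f_{w\sigma}$ and $f_w$, the form $\gamma-\hbar$ divides the first two terms of \eqref{eq:relation}. It divides the third as well, because either $\gamma=y\alpha$ or $\gamma\in y\sigma R^+$. Being prime to $y\alpha$, it divides $g(y)$.

\emph{Divisibility by $\hbar$.} By \eqref{eq:modh}, we have $g(y)\equiv\delta_{w\sigma,y}(\epsilon_y+\epsilon_{y\sigma})=0\pmod\hbar$.

Hence $g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minus}}\label{sec:minus}
Take $\fC=-$. In the group algebra of $W$ over the fraction field of $H$, with basis $\{u_w\}$, put $F(y)=\sum_w f_w(y)u_w$. By (B), $f_w(1)$ is a constant multiple of $\prod_{\alpha\in R^+}(\alpha-\hbar)$, and by \eqref{eq:modh} the constant is $\delta_{w,1}$. Relation \eqref{eq:relation} says that
\[
F(y\sigma_\alpha)=F(y)\,\frac{\hbar+y\alpha\cdot u_{\sigma_\alpha}}{\hbar-y\alpha}.
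\]
Starting from $F(1)$ and applying this $l$ times, we obtain
\[
F(\sigma_1\cdots\sigma_l)=\prod_{\alpha\in R^+}(\alpha-\hbar)\cdot
\frac{\hbar+\beta_1u_{\sigma_1}}{\hbar-\beta_1}\cdots\frac{\hbar+\beta_lu_{\sigma_l}}{\hbar-\beta_l}.
\]
The $\beta_i$ are distinct positive roots, so cancelling the denominators leaves $(-1)^l\prod_{\alpha\in R^+\setminus R(y)}(\alpha-\hbar)$ in front. The coefficient of $u_w$ is now the asserted formula. \qed

\subsection{Proof of Theorem \ref{thm:plus}}
Take $\fC=+$. Since $\Slope_+(1)=T^*_B\cB$, axioms (1) and (2) give $f_1(v)=\delta_{1,v}\prod_{\alpha\in R^+}\alpha$. This time we solve \eqref{eq:relation} for its first term. For $x,v\in W$ it reads
\[
f_{x\sigma_\alpha}(v)=-\frac{\hbar}{v\alpha}\,f_x(v)-\frac{v\alpha-\hbar}{v\alpha}\,f_x(v\sigma_\alpha).
\]
Use this to remove the letters $\sigma_l,\dots,\sigma_1$ from the subscript of $f_y(w)$, one at a time. The result is a sum over the sequences $w=v_l,v_{l-1},\dots,v_0$ with $v_{r-1}\in\{v_r,v_r\sigma_r\}$. The term of such a sequence is $f_1(v_0)$ times one factor for each $r=1,\dots,l$, namely
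\[
-\frac{\hbar}{v_r\alpha_r}\quad\text{if }v_{r-1}=v_r,\qquad\qquad
-\frac{v_r\alpha_r-\hbar}{v_r\alpha_r}\quad\text{if }v_{r-1}=v_r\sigma_r .
\]
Only the sequences with $v_0=1$ contribute. If $i_1<\dots<i_k$ are the indices $r$ of the second kind, then $v_r=\sigma_{i_1}\cdots\sigma_{i_j}$ for $i_j\leq r<i_{j+1}$. These sequences therefore correspond to the subwords with product $w$, and their terms are those of the asserted formula. \qed

\begin{rem}
We have computed $\stab_\pm$ along an arbitrary reduced word. That the two sums do not depend on the word \cite[Propositions 3.5 and 3.9]{Su} is thus a consequence of the proof.
\end{rem}

\section{Application to $T^*(G/P)$}\label{sec:app}

Let $P\supset B$ be a parabolic subgroup, whose Levi factor has Weyl group $W_P$ and positive roots $R_P^+$. The fixed points of $T^*(G/P)$ are indexed by the cosets $\bar z=zW_P$, and the fiber over $zP$ has weights $\gamma-\hbar$ for $\gamma\in z(R^+\setminus R_P^+)$. Let $\epsilon_{\bar z}$ be the product of these roots $\gamma$. With these changes, Theorem \ref{thm:axioms} holds for $T^*(G/P)$ and defines classes $\stab_\fC(\bar y)$; see \cite[Theorem 3.3.4]{MO} and \cite[Theorem 2.3]{Su}. The next formula reduces their restrictions to those for $T^*\cB$. For $\fC=\pm$ it is \cite[Corollary 4.6]{Su}, where it is proved with a further correspondence.

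\begin{cor}
For every chamber $\fC$ and all $y,z\in W$,
\[
\stab_\fC(\bar y)|_{\bar z}\prod_{\alpha\in R_P^+}(z\alpha-\hbar)=\sum_{w\in yW_P}\stab_\fC(w)|_z .
\]
\end{cor}

\begin{proof}
Regard both sides as functions of $z$. The right side is admissible by Lemma \ref{lem:adm}. The value $\stab_\fC(\bar y)|_{\bar z}$ is homogeneous of degree $n-|R_P^+|$. The proof of Lemma \ref{lem:adm}, applied to $T^*(G/P)$, shows that it satisfies (A), and that it satisfies (B) for the roots $\gamma\in z(R^+\setminus R_P^+)$. The functions $z\mapsto z\alpha-\hbar$ satisfy (A) and supply the other factors required by (B). So the left side is admissible too. Modulo $\hbar$, both sides equal $\delta_{\bar y,\bar z}\,\epsilon_z$. By Lemma \ref{lem:vanish}, their difference is zero.
\end{proof}

\end{document}
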